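\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Which lamplighters are quasi-isometric to simple groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a non-trivial finite group and $H$ a finitely generated group with infinitely many ends. We prove that $C \wr H$ is always quasi-isometric to a group with trivial amenable radical, and that it is quasi-isometric to a simple group as soon as $H$ is quasi-isometric to a group generated by torsion elements. For a large class of finitely presented groups $H$ this condition is also necessary. In particular, there are lamplighters over free products that are quasi-isometric to no simple group.
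\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finitely generated group and $C$ a non-trivial finite group. The \textbf{lamplighter group} over $H$ is the restricted wreath product $C \wr H = C^{(H)} \rtimes H$. It has an infinite locally finite normal subgroup, and one may ask whether every group quasi-isometric to it retains some trace of this. For $H = \Z$ the answer is positive, by the work of Eskin--Fisher--Whyte \cite{EFW}. For $H$ finitely presented and one-ended, Genevois--Tessera obtained strong restrictions on the groups quasi-isometric to $C \wr H$ \cite{GT}. In the opposite direction, Le Boudec found simple groups quasi-isometric to lamplighters over non-abelian free groups \cite{LB-wr}.

The purpose of this article is to determine how far the latter phenomenon extends among groups $H$ with infinitely many ends. The answer depends on torsion. We call a group \textbf{torsion-generated} if it is generated by finitely many elements of finite order.

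\begin{thm} \label{thm-main}
Let $H$ be a finitely generated group with infinitely many ends, and $C$ a non-trivial finite group.
\begin{enumerate}[label=(\alph*)]
\item The group $C \wr H$ is quasi-isometric to a finitely generated group with trivial amenable radical.
\item If $H$ is quasi-isometric to a torsion-generated group, then $C \wr H$ is quasi-isometric to a finitely generated simple group.
\end{enumerate}
\end{thm}

The groups of \cite{LB-wr} exploit the abundance of automorphisms of a regular tree, whereas Theorem \ref{thm-main} applies to free products of arbitrarily rigid groups. We glue finite simple groups to the base along finite subgroups. This does not change the quasi-isometry class of the base, but it creates automorphisms of finite order of its Cayley graph. Coupling these with the lamps, by the cocycle embedding of \cite{LB-wr}, we obtain a group in which every non-trivial normal subgroup contains the finite groups that were glued.

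Our second result is a converse. By \cite{Dun}, a finitely presented group $H$ splits as a finite graph of groups with finite edge groups, and with finite or one-ended vertex groups. The latter are the \textbf{one-ended factors} of $H$. We abbreviate ``totally disconnected locally compact'' as tdlc.

\begin{defi}
A finitely generated group $A$ is \textbf{strongly graphically discrete} if every compactly generated tdlc group quasi-isometric to $A$ has a compact open normal subgroup.
\end{defi}

This is a quasi-isometry invariant form of the graphical discreteness of Margolis--Shepherd--Stark--Woodhouse \cite{MSSW}. It holds for groups of polynomial growth \cite{Tro}. It also follows from the classical rigidity theorems for lattices in $\mathrm{Isom}(\mathbb{H}^n)$, $n \geq 3$ \cite{DK,Sch}, and for mapping class groups of non-exceptional surfaces \cite{BKMM}.

\begin{thm} \label{thm-iff}
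Let $H$ be a finitely presented group with infinitely many ends, and $C$ a non-trivial finite group. Each of the following statements implies the next one.
\begin{enumerate}[label=(\roman*)]
\item Every one-ended factor of $H$ is quasi-isometric to a torsion-generated group.
\item $H$ is quasi-isometric to a torsion-generated group.
\item $C \wr H$ is quasi-isometric to a finitely generated simple group.
\item Every one-ended factor of $H$ is quasi-isometric to a compactly generated tdlc group that is generated by its compact subgroups.
\end{enumerate}
If the one-ended factors of $H$ are strongly graphically discrete, the four statements are equivalent.
\end{thm}

\subsection*{Applications}

If a non-trivial group $A$ is quasi-isometric to a torsion-generated group, then so is $A \ast \Z$ \cite{PW}. Thus $C \wr (A \ast \Z)$ is quasi-isometric to a simple group when $A$ is $\Z^n$, a surface group, a Coxeter group, a right-angled Artin group (by \cite{DJ}), $\mathrm{SL}_n(\Z)$, the mapping class group of a closed surface, or a finitely generated torsion group. The simple groups that arise are subject to no restriction on their subgroups:

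\begin{cor} \label{cor-embed}
Every finitely generated group embeds in a finitely generated simple group that is quasi-isometric to a lamplighter group.
\end{cor}

For hyperbolic lattices the criterion becomes a question about a single group.

\begin{cor} \label{cor-lattice}
Let $A$ be a non-arithmetic non-uniform lattice in $\mathrm{Isom}(\mathbb{H}^n)$, $n \geq 3$, and let $\widehat{A}$ be its commensurator. Then $C \wr (A \ast \Z)$ is quasi-isometric to a simple group if and only if the torsion elements of $\widehat{A}$ generate a subgroup of finite index.
\end{cor}

Both cases occur. For instance, the complement of the knot $9_{32}$ has no symmetries \cite{Kaw} and no hidden symmetries \cite{GHH}, so its fundamental group $A$ is torsion-free and equal to $\widehat{A}$. For this group, no simple group is quasi-isometric to $C \wr (A \ast \Z)$.

Theorem \ref{thm-main} is proved in \S\ref{subsec-groups}--\ref{subsec-proof-main}, and Theorem \ref{thm-iff} in \S\ref{subsec-qi}--\ref{subsec-proof-iff}. Section \ref{sec-comments} relates the construction to lattices and states what is left open.

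\section{The proofs}

\subsection{Groups of twisted translations} \label{subsec-groups}

Let $A$ be an infinite finitely generated group, and let $B_1,\ldots,B_r$, $r \geq 1$, be finite subgroups of $A$, possibly trivial. For each $i$ choose a non-abelian finite simple group $E_i$ containing $B_i \times C$ as a proper subgroup; a large alternating group will do. Let $J$ be the group obtained by amalgamating each $E_i$ with $A$ along $B_i$.

Let $T$ be the Bass--Serre tree of $J$. Its vertices are the cosets $gA$ and $gE_i$, and the edge $gB_i = gA \cap gE_i$ joins $gA$ to $gE_i$. All vertices have degree at least $3$. We write $X = \bigsqcup_i J/E_i$.

Let $U$ be the set of bijections $u : J \to J$ with the following two properties:
\begin{enumerate}[label=(U\arabic*)]
\item $u(ga) = u(g)a$ for all $g \in J$ and $a \in A$;
\item for every $i$ and every $x \in J/E_i$, there is $\sigma(u,x) \in C$ such that
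\[ u(ge) = u(g)\, \sigma(u,x)\, e\, \sigma(u,x)^{-1} \quad \text{for all } g \in x, \ e \in E_i. \]
\end{enumerate}
In (U2) the conjugation takes place in $E_i$, and $\sigma(u,x)$ is unique because $E_i$ has trivial center. The set $U$ is a group. It permutes the cosets of $A$, of $E_i$ and of $B_i$, so it acts on $T$, and
\begin{equation} \label{eq-cocycle}
\sigma(uv,x) = \sigma(u,vx)\,\sigma(v,x).
\end{equation}

\begin{lem} \label{lem-exist}
For all $g,g' \in J$ and every map $\theta : X \to C$, there is a unique $u \in U$ such that $u(g) = g'$ and $\sigma(u,\cdot) = \theta$.
\end{lem}

\begin{proof}
Root $T$ at $gA$. On this coset (U1) forces $u(ga) = g'a$. Suppose that $u$ has been defined on the parent of a vertex $y$, and let $hB_i$ be the edge joining the two. Then (U1) or (U2), applied at the point $h$, determines $u$ on $y$, and the same rule then holds at every point of $y$. Since $C$ centralizes $B_i$, the old and the new definitions both give $u(hb) = u(h)b$ on $hB_i$. There is no other conflict, because the vertices containing a given element of $J$ form a subtree.

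The resulting map $u : J \to J$ sends every vertex bijectively onto a vertex, and induces a locally bijective morphism of $T$, that is, an automorphism. As the cosets of $A$ partition $J$, the map $u$ is a bijection.
\end{proof}

In particular, the elements $u$ with $\sigma(u,\cdot) = 1$ are the left translations, and we identify $J$ with this subgroup of $U$.

\begin{defi}
Let $S$ be the subgroup of $U$ formed by the elements $u$ for which $\sigma(u,\cdot)$ has finite support.
\end{defi}

This definition is modelled on that of the groups $G(F,F')$ of \cite{LB-ae}, and the next proof follows \cite{LB-wr}.

\begin{prop} \label{prop-cayley}
The group $S$ is finitely generated, and shares a Cayley graph with the permutational wreath product $C \wr_X J = C^{(X)} \rtimes J$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the union of the sets $E_i \setminus \{1\}$ and of a finite symmetric generating subset of $A$ not containing $1$. Let $\mathcal{L}$ be the graph with vertex set $C^{(X)} \times J$ in which the neighbours of $(f,g)$ are:
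\begin{itemize}
\item the pairs $(f,gs)$ with $s \in \Sigma$;
\item the pairs $(f',g)$, where $f'$ differs from $f$ at exactly one point, and this point is one of $gE_1,\ldots,gE_r$.
\end{itemize}
This is a locally finite Cayley graph of $C \wr_X J$. Write $(uf)(x) = f(u^{-1}x)$. By (U1) and (U2), the group $C^{(X)} \rtimes U$ acts on $\mathcal{L}$ by automorphisms, through
\[ (\phi,u) \cdot (f,g) = (\phi \cdot uf,\, u(g)). \]
For $u \in S$ put $\rho_u(x) = \sigma(u,u^{-1}x)$. By (\ref{eq-cocycle}), the map $u \mapsto (\rho_u,u)$ is a homomorphism from $S$ to $C^{(X)} \rtimes U$. The element $(\rho_u,u)$ sends $(f,g)$ to $(1,1)$ if and only if $u(g) = 1$ and $\sigma(u,x) = f(x)^{-1}$ for all $x$. By Lemma \ref{lem-exist} exactly one $u \in S$ does so. Hence $S$ acts simply transitively on the vertices of $\mathcal{L}$, and $\mathcal{L}$ is a Cayley graph of $S$.
\end{proof}

\subsection{Normal subgroups}

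\begin{lem} \label{lem-faithful}
The action of $U$ on $T$ is faithful.
\end{lem}

\begin{proof}
Suppose that $u$ acts trivially, and let $g \in J$. Then $u(g) = gb$ with $b \in B_1$. Put $c = \sigma(u,gE_1)$. For $e \in E_1$, the element $u(ge) = gbcec^{-1}$ lies in $geB_1$, so $e^{-1}(bc)e \in B_1 \times C$. The conjugacy class of $bc$ thus lies in a proper subgroup of the simple group $E_1$. It follows that $bc = 1$, hence $b = 1$ and $u(g) = g$.
\end{proof}

A \textbf{half-tree} is the vertex set of one of the two components obtained by removing an edge from $T$. A subgroup $\Lambda \leq \Aut(T)$ is \textbf{compressing} if for all half-trees $Y,Y'$ there is $g \in \Lambda$ with $gY \subset Y'$. The group $J$ is compressing: it has $2r$ orbits of oriented edges, and every half-tree contains an edge of each orbit pointing away from its boundary. Hence $S$ is compressing.

We write $\Lambda_Y$ for the subgroup of $\Lambda$ fixing all vertices outside $Y$, and $\Lambda^+$ for the subgroup generated by all the $\Lambda_Y$. The next lemma is a version of the classical argument of Tits \cite{Tits}.

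\begin{lem} \label{lem-tits}
Let $\Lambda \leq \Aut(T)$ be compressing, and let $N$ be a non-trivial normal subgroup of $\Lambda$. Then $N$ is compressing and contains $[\Lambda^+,\Lambda^+]$.
\end{lem}

\begin{proof}
Every non-trivial automorphism $n$ of $T$ moves some half-tree $Z$ off itself. Indeed, take a vertex $v \neq nv$. As $v$ has degree at least $3$, there is an edge $\varepsilon$ at $v$ such that neither $\varepsilon$ nor $n\varepsilon$ lies on $[v,nv]$, and we let $Z$ be the side of $\varepsilon$ not containing $v$. Apply this to an element of $N$. Since $\Lambda$ can send any half-tree into $Z$ and $N$ is normal, every half-tree is moved off itself by an element of $N$.

Let $Y,Y'$ be half-trees. Moving $Y$ off itself if necessary, we may assume that $Y' \not\subset Y$. Since all degrees are at least $3$, the set $Y' \setminus Y$ contains a half-tree $Y''$. An element of $N$ moving the complement of $Y''$ off itself sends $Y$ into $Y'$. So $N$ is compressing.

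Finally let $a \in \Lambda_Y$ and $b \in \Lambda_{Y'}$, and choose $n \in N$ with $nY \cap Y' = \emptyset$. Then $nan^{-1}$ commutes with $b$. Hence the image of $\Lambda^+$ in $\Lambda/N$ is abelian.
\end{proof}

\begin{prop} \label{prop-simple}
The group $M = [S^+,S^+]$ is simple and non-amenable. It contains $E_1,\ldots,E_r$, and is contained in every non-trivial normal subgroup of $S$. If $B_1,\ldots,B_r$ generate $A$, then $M$ contains $J$ and has finite index in $S$.
\end{prop}

\begin{proof}
For $c \in C$, let $\tau_{i,c} \in S$ be the element fixing $1$ for which $\sigma(\tau_{i,c},\cdot)$ equals $c$ at the vertex $E_i$ and $1$ elsewhere. It has finite order. It is the identity on the side of the edge $B_i$ containing the vertex $A$, so it belongs to $S^+$. If $u \in S$ and $\sigma(u,gE_i) = c \neq 1$, then the support of $\sigma(ug\tau_{i,c}^{-1},\cdot)$ has one point fewer than that of $\sigma(u,\cdot)$. Hence $S$ is generated by $J$ and the elements $\tau_{i,c}$.

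Let $e \in E_i$. Both $e$ and $\tau_{i,c}$ fix the vertex $E_i$, so by (\ref{eq-cocycle}) the element $\tau_{i,c}\, e\, \tau_{i,c}^{-1}$ is a translation. Evaluating at $1$, we see that it is the translation by $cec^{-1}$. Thus the normal subgroup $S^+ \cap E_i$ of $E_i$ contains all the commutators $cec^{-1}e^{-1}$. As $E_i$ is simple and non-abelian, we get $E_i \leq S^+$, and then $E_i \leq M$.

By Lemma \ref{lem-tits}, $M$ is the smallest non-trivial normal subgroup of $S$, and it is compressing. Ping-pong on four disjoint half-trees shows that $M$ contains a non-abelian free group. In particular $M$ is non-amenable, and $[M,M] = M$.

The group $S_Y$ is non-trivial for one half-tree $Y$, hence for all of them. Take $a \neq 1$ in $S_Y$, a half-tree $Z$ moved off itself by $a$, and $b \neq 1$ in $S_Z$. Then $Z \subset Y$, and $[a,b]$ is a non-trivial element of $M_Y$. So $M^+$ is a non-trivial normal subgroup of $S$, which gives $M^+ = M$. By Lemma \ref{lem-tits} applied to $M$, every non-trivial normal subgroup of $M$ contains $[M^+,M^+] = M$. Hence $M$ is simple.

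If the $B_i$ generate $A$, then the $E_i$ generate $J$. So $J \leq M$ and $S = S^+$. The abelian group $S/M$ is then generated by the images of the $\tau_{i,c}$, and is finite.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}} \label{subsec-proof-main}

We use two results on quasi-isometries.
\begin{itemize}
\item Papasoglu--Whyte \cite[Theorems 0.3 and 0.4]{PW}: two finitely generated groups with infinitely many ends are quasi-isometric if they split as graphs of groups with finite edge groups and with the same set of quasi-isometry types of vertex groups. For accessible groups, it suffices that the one-ended factors have the same set of quasi-isometry types.
\item Whyte \cite{Why}: a quasi-isometry between non-amenable uniformly discrete spaces of bounded geometry is at bounded distance from a bijection.
\end{itemize}

For (a), take $A = H$, $r = 1$ and $B_1 = 1$. For (b), take for $A$ a torsion-generated group quasi-isometric to $H$, and for $B_1,\ldots,B_r$ finite subgroups generating $A$. By Proposition \ref{prop-simple}, the group $S$ has trivial amenable radical, and in case (b) it has a simple subgroup of finite index. By Proposition \ref{prop-cayley}, it remains to see that $C \wr_X J$ is quasi-isometric to $C \wr H$.

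By Stallings' theorem $A$ splits over a finite subgroup. Subdividing the edge, we may assume that one vertex group is finite. Each $B_i$ is conjugate into a vertex group, so attaching the $E_i$ gives a splitting of $J$ with finite edge groups and with no new quasi-isometry type of vertex group. Hence $J$ is quasi-isometric to $A$, and so to $H$. By Whyte's theorem there is a bi-Lipschitz bijection $\beta : J \to H$.

Choose a point $\dot{x}$ in every coset $x \in X$, and set $d(x,x') = d(\dot{x},\dot{x}') + 1$ for $x \neq x'$. This is a metric of bounded geometry on $X$, for which $x \mapsto \dot{x}$ is a quasi-isometry to $J$. Let $\alpha : X \to J$ be a bijection at bounded distance from it. As in \cite{Dyu}, the bijection
\[ C \wr_X J \to C \wr H, \qquad (f,g) \mapsto (f \circ \alpha^{-1} \circ \beta^{-1},\, \beta(g)), \]
and its inverse send adjacent vertices to vertices at bounded distance. This completes the proof. \qed

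\begin{proof}[Proof of Corollary \ref{cor-embed}]
Let $Q = \langle q_1,\ldots,q_m \rangle$. Amalgamate $Q$ with a dihedral group along each $\langle q_j \rangle$, the latter being identified with the subgroup of rotations, and take the free product of the result with $\Z/2 \ast \Z/3$. We obtain a torsion-generated group $A \geq Q$ with infinitely many ends. The corresponding simple group $M$ contains $A$ and is quasi-isometric to $C \wr A$.
\end{proof}

\subsection{Quasi-isometries of lamplighters over free products} \label{subsec-qi}

In this paragraph
\[ H = A_1 \ast \cdots \ast A_k \ast \langle t \rangle, \]
where $k \geq 1$, the groups $A_i$ are finitely presented and one-ended, and $t$ has infinite order. We generate $H$ by $t$ and by finite generating subsets of the $A_i$. Let $W$ be the standard Cayley graph of $C \wr H$. It depends only on the order of $C$, so we take $C$ cyclic and write it additively. The vertices of $W$ are the pairs $(\ell,h)$, where $\ell \in C^{(H)}$ is a configuration and $h \in H$. An edge either moves $h$ to a neighbour or changes $\ell(h)$. We write $\pi(\ell,h) = h$.

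In a $K$-quasi-isometry all constants are at most $K$. Between vertex sets of graphs, such a map is $2K$-Lipschitz.

A \textbf{sheet} is a coset $V = hA_i \subset H$. A \textbf{piece} is a subset $\{\ell\} \times V$ of $W$, where $V$ is a sheet. It is an isometric copy of $A_i$, on which $\pi$ is isometric. We shall use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item For distinct sheets $V,V'$, some point of $H$ lies on every path from $V$ to $V'$. Hence the set of points within distance $D$ of both sheets has diameter at most $2D$.
\item If two distinct pieces are within distance $D$ of a vertex $w$, then the projection to $H$ of any path joining them meets the ball $B(\pi(w),D)$.
\item For every $R$ there is $R'$ such that, if $Z \subset A_i$ has diameter at most $R$, all the points at distance more than $R'$ from $Z$ lie in one component of $A_i \setminus Z$.
\end{enumerate}
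For (F2), if the two configurations are different, they differ at a point of $B(\pi(w),D)$, which the path has to visit. Otherwise the sheets are different, and we apply (F1). It follows from (F2) that no piece lies in a bounded neighbourhood of another one. Fact (F3) is one-endedness combined with homogeneity.

The main step of the next lemma is the embedding theorem of Genevois--Tessera \cite{GT}. We include a short proof, which provides the uniform constants that we need.

\begin{lem} \label{lem-pieces}
For every $K$ there is $D$ such that, for every $K$-quasi-isometry $f$ of $W$ and every piece $P$, there is a unique piece $f_\ast P$ at Hausdorff distance at most $D$ from $f(P)$.
\end{lem}

\begin{proof}
Identify $P$ with the Cayley graph of some $A_i$. Choose $L$ so that this graph becomes simply connected when a cell is attached along every loop of length at most $L$. Write $f(a) = (\ell_a,h_a)$ for $a \in P$.

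Fix $p \in H$, and consider the function $\psi : P \to C$ given by $\psi(a) = \ell_a(p)$. Let $\mathcal{E}$ be the set of edges on which the coboundary $d\psi$ is non-zero. An endpoint $a$ of such an edge satisfies $d(h_a,p) \leq 2K$. Partition $\mathcal{E}$ into classes $\mathcal{E}_j$ for the equivalence relation generated by lying on a common cell, and let $Z_j$ be the set of endpoints of the edges of $\mathcal{E}_j$. The configurations $\ell_a$, $a \in Z_j$, all agree outside $B(p,2K(L+1))$. So the diameter of $f(Z_j)$, and hence that of $Z_j$, is bounded by some $R = R(K)$.

Every cell meets at most one class. Therefore the cochain equal to $d\psi$ on $\mathcal{E}_j$ and to $0$ elsewhere is a cocycle, and can be written $d\psi_j$. By (F3) we may choose $\psi_j$ to vanish outside the $R'$-neighbourhood of $Z_j$. The sum $\sum_j \psi_j$ is locally finite and has coboundary $d\psi$, so $\psi - \sum_j \psi_j$ is a constant, which we call $\ell(p)$. It follows that
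\[ \ell_a(p) = \ell(p) \quad \text{whenever} \quad d(h_a,p) > 2K(R'+1). \]

Now let $p$ vary. We see that $\ell$ has finite support, and that $f|_P$ is at bounded distance from $a \mapsto (\ell,h_a)$. Thus $a \mapsto h_a$ is a quasi-isometric embedding of a one-ended group in $H$. By \cite[Lemma 3.2]{PW} its image lies in a bounded neighbourhood of a sheet. So $f(P)$ lies in a bounded neighbourhood of a piece $Q$, all bounds depending only on $K$.

Likewise a quasi-inverse of $f$ sends $Q$ close to a piece. A neighbourhood of this piece contains $P$, so this piece is $P$. The lemma follows.
\end{proof}

\begin{lem} \label{lem-sheets}
Let $f$ be a quasi-isometry of $W$. If two pieces $P,P'$ project to the same sheet, then so do $f_\ast P$ and $f_\ast P'$.
\end{lem}

\begin{proof}
Let $K$ and $D$ be as in Lemma \ref{lem-pieces}. By that lemma, the restriction of $\pi f$ to any piece is a quasi-isometric embedding, with constants depending only on $K$.

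Write $P = \{\ell\} \times V$ and $P' = \{\ell'\} \times V$, and fix $v_0 \in V$. For $v \in V$ put $o = \pi f(\ell,v)$ and $o' = \pi f(\ell',v)$. We claim that $d(o,o')$ is bounded in terms of $K$ as soon as $v$ is far enough from $v_0$. The points $o$ then form an unbounded set at bounded distance from both $\pi(f_\ast P)$ and $\pi(f_\ast P')$, and these sheets are equal by (F1).

Let $\delta$ be a non-zero configuration supported at $v$, and set
\[ P_v = \{\ell + \delta\} \times V, \qquad P'_v = \{\ell' + \delta\} \times V. \]
The distinct pieces $f_\ast P$ and $f_\ast P_v$ are within distance $D + 2K$ of $f(\ell,v)$. Applying (F2) to them, and interpolating by geodesics, we find that every path from $P$ to $P_v$ has a vertex that $\pi f$ sends into the ball $B = B(o,2D+4K)$. We consider paths of the form
\[ (\ell,v_0) \to (\ell',v_0) \to (\ell',v) \to (\ell'+\delta,v) \to (\ell'+\delta,v_0) \to (\ell+\delta,v_0). \]
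The first and last segments are geodesics, whose length does not depend on $v$. The third is an edge. The second and fourth are arbitrary paths in $P'$ and $P'_v$ respectively.

As $v$ goes to infinity, so does the distance from $\pi f(\ell,v_0)$ to $o$. So does the distance from $\pi f(\ell+\delta,v_0)$ to $\pi f(\ell+\delta,v)$, and the latter point is within $2K$ of $o$. Hence the images under $\pi f$ of the first and last segments are as far from $B$ as we wish.

Let $Z \subset P'$ and $Z_v \subset P'_v$ be the sets of points that $\pi f$ sends into $B$. Their diameters are at most some $R = R(K)$. Let $R'$ be given by (F3), and suppose that
\[ d(o,o') > 2D + 4K + 2K(R'+1). \]
For $v$ far from $v_0$, both ends of the second segment are then at distance more than $R'$ from $Z$, and both ends of the fourth are at distance more than $R'$ from $Z_v$. By (F3) we can choose these segments to avoid $Z$ and $Z_v$. The image of the whole path then misses $B$, a contradiction. This proves the claim.
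\end{proof}

\begin{prop} \label{prop-action}
A finitely generated group $\Lambda$ quasi-isometric to $W$ acts on a connected locally finite graph $\mathcal{Y}$ quasi-isometric to $H$, with finitely many orbits and with infinite vertex stabilizers.
\end{prop}

\begin{proof}
Transporting the left translations of $\Lambda$ to $W$, we obtain a constant $K$ and $K$-quasi-isometries $f_\lambda$ of $W$ such that $f_1$ is $K$-close to the identity, $f_\lambda f_\mu$ is $K$-close to $f_{\lambda\mu}$, and $\{f_\lambda(w) : \lambda \in \Lambda\}$ is $K$-dense for every $w$. By Lemma \ref{lem-pieces} the group $\Lambda$ acts on the set of pieces, and by Lemma \ref{lem-sheets} this action descends to the set of sheets.

For $h \in H$ let $y(h)$ be the ordered pair of distinct sheets $(hA_1,htA_1)$. It determines $h$. The vertices of $\mathcal{Y}$ are the pairs $\lambda y(h)$, with $\lambda \in \Lambda$ and $h \in H$. Both sheets of $\lambda y(h)$ are within distance $D' = D + 2K$ of $\pi f_\lambda(0,h)$. So for every vertex $y$ we can choose a point $z(y) \in H$ within $D'$ of both its sheets, and we may arrange that $z(y(h)) = h$. The map $z$ is finite-to-one, since a ball meets finitely many sheets.

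Let $y = (V,V')$ be a vertex. The point $(0,z(y))$ is within $D'$ of pieces over $V$ and $V'$, so $\pi f_\lambda(0,z(y))$ is within $D + 2KD'$ of both $\lambda V$ and $\lambda V'$. By (F1) there is $D'' = D''(K)$ such that
\begin{equation} \label{eq-equiv}
d\big(z(\lambda y),\, \pi f_\lambda(0,z(y))\big) \leq D'' \quad \text{for all } \lambda \text{ and } y.
\end{equation}

Join two distinct vertices $y,y'$ when $d(z(\lambda y),z(\lambda y')) \leq 1$ for some $\lambda \in \Lambda$. This relation is $\Lambda$-invariant, and by (\ref{eq-equiv}) it implies $d(z(y),z(y')) \leq 2K + 2D''$. Thus $\mathcal{Y}$ is locally finite and $z$ is Lipschitz. Moreover $h \mapsto y(h)$ is a morphism of graphs, and every vertex $y$ is equal or adjacent to $y(z(y))$. Hence $\mathcal{Y}$ is connected and $z$ is a quasi-isometry.

The points $f_\lambda(0,1)$ are $K$-dense in $W$. By (\ref{eq-equiv}) the orbit of $y(1)$ is coarsely dense in $\mathcal{Y}$, so there are finitely many orbits. Since $\pi^{-1}(1)$ is unbounded, (\ref{eq-equiv}) also shows that infinitely many elements of $\Lambda$ send $y(1)$ into a fixed finite set. The stabilizer of $y(1)$ is therefore infinite, and so are the other vertex stabilizers, which are commensurable with it.
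\end{proof}

\subsection{The proof of Theorem \ref{thm-iff}} \label{subsec-proof-iff}

Let $A_1,\ldots,A_k$ be the one-ended factors of $H$. They are finitely presented.

\medskip

(i) $\Rightarrow$ (ii). If $A_i'$ is torsion-generated and quasi-isometric to $A_i$, then $H$ is quasi-isometric to $A_1' \ast \cdots \ast A_k' \ast \Z/2 \ast \Z/3$ by Papasoglu--Whyte.

\medskip

(ii) $\Rightarrow$ (iii). This is Theorem \ref{thm-main}.

\medskip

(iii) $\Rightarrow$ (iv). We may assume $k \geq 1$. By the two theorems quoted in \S\ref{subsec-proof-main}, $H$ is bi-Lipschitz equivalent to $A_1 \ast \cdots \ast A_k \ast \Z$. The same then holds for the two lamplighter groups, so we may assume that $H$ is this free product.

Let $\Lambda$ be a simple group quasi-isometric to $C \wr H$, and let $\mathcal{Y}$ be given by Proposition \ref{prop-action}. By simplicity, $\Lambda$ acts faithfully on $\mathcal{Y}$ and is generated by its vertex stabilizers. Its closure $G$ in $\Aut(\mathcal{Y})$ is a compactly generated tdlc group quasi-isometric to $H$. The vertex stabilizers of $G$ are compact, and generate an open subgroup containing $\Lambda$. So $G$ is generated by its compact subgroups.

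The graph $\mathcal{Y}$ is accessible, since it is quasi-isometric to $H$ \cite{TW}. By Kr\"on--M\"oller \cite[\S 3]{KM}, $G$ therefore acts without inversions on a tree, with finitely many orbits of edges, compact open edge stabilizers, and compactly generated vertex stabilizers having at most one end. Thus $G$ is quasi-isometric to a tree of spaces with uniformly bounded edge spaces, whose vertex spaces are Cayley--Abels graphs of the vertex stabilizers.

Fix $i$. We argue as in \cite[\S 3]{PW}; see also \cite{Ham} for quasi-transitive graphs. Being one-ended, the sheet $A_i$ is sent into a bounded neighbourhood of one vertex space, with stabilizer $G_v$ say. This space is unbounded, hence one-ended, so it is sent back into a bounded neighbourhood of a sheet, which is $A_i$ by (F1). Hence $G_v$ is quasi-isometric to $A_i$.

Let $N$ be the normal subgroup of $G_v$ generated by its compact subgroups. It contains the stabilizers of the edges at $v$. By the Bass--Serre presentation, the projection $G_v \to G_v/N$ extends to a homomorphism $G \to G_v/N$ that is trivial on the stable letters and on the other vertex groups of the quotient graph of groups. A compact subgroup of $G$ has finite orbits on the tree, so it fixes a vertex, and hence lies in the kernel. Since $G$ is generated by compact subgroups, we conclude that $G_v = N$. This is (iv).

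\medskip

Finally, assume (iv), and that each $A_i$ is strongly graphically discrete. The tdlc group given by (iv) has a compact open normal subgroup. The quotient is a finitely generated group, quasi-isometric to $A_i$ and generated by finite subgroups. So (i) holds. \qed

\begin{proof}[Proof of Corollary \ref{cor-lattice}]
The group $A$ is finitely presented and one-ended, and has finite index in $\widehat{A}$ by Margulis' commensurator theorem. If the torsion elements generate a finite index subgroup of $\widehat{A}$, then statement (i) of Theorem \ref{thm-iff} holds for $A \ast \Z$, and hence so does (iii).

Conversely, assume (iii), and let $G$ be a tdlc group quasi-isometric to $A$ as in (iv). By Schwartz's theorem (\cite{Sch}, \cite[Chapter 24]{DK}), every $K$-quasi-isometry of $\widehat{A}$ is close to a unique left translation, at a distance depending only on $K$. The quasi-action of $G$ on $\widehat{A}$ thus gives a homomorphism $G \to \widehat{A}$ that is a quasi-isometry. Its image has finite index, and is generated by the images of the compact subgroups of $G$, which are finite.
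\end{proof}

\section{Further comments} \label{sec-comments}

\subsection{Irreducible lattices}

The group $U$ is closed in the automorphism group of the Cayley graph of $J$. By Lemma \ref{lem-exist}, its point stabilizers are homeomorphic to $C^X$, and $S$ is dense in $U$. The locally compact wreath product $C^{(X)} \rtimes U$ acts properly on the graph $\mathcal{L}$ of Proposition \ref{prop-cayley}. It therefore contains both $C \wr_X J$ and $S$ as cocompact lattices, and $S$ is irreducible in the sense of \cite{LB-wr}. In particular, the groups of Theorem \ref{thm-main} are also measure equivalent to permutational wreath products.

\subsection{What remains open}

We have proved that the conditions of Theorem \ref{thm-iff} are equivalent only when the one-ended factors are strongly graphically discrete. We do not know whether (iii) implies (ii) for every finitely presented group with infinitely many ends. Our proof of necessity also uses finite presentability, through accessibility and Lemma \ref{lem-pieces}, while Theorem \ref{thm-main} does not.

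Like those of \cite{BM} and \cite{LB-wr}, our simple groups contain free subgroups. The method says nothing on whether an infinite simple group can be quasi-isometric to an elementary amenable group.

\end{document}
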